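\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\LP}{\mathrm{LP}}
\DeclareMathOperator{\val}{val}

\title{A short proof that combinatorial simplex algorithms solve\\ tropical linear programs and mean payoff games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pivoting rule is combinatorial if it reads only the signs of the minors of a linear program. Allamigeon, Benchimol, Gaubert and Joswig proved that a strongly polynomial simplex algorithm with such a rule would give strongly polynomial algorithms for tropical linear programming and for mean payoff games. We give an elementary proof of their theorem. The rule is run once, on the perturbed dual of a real lift of the tropical program. This dual has an evident starting vertex, the signs of its minors are found by optimal assignment, and the tropical solution is read from the final multipliers. The proof needs no Hahn series, no model theory, no tropical convexity and no Phase~I.
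\end{abstract}

\section{Introduction}

This paper gives a short account of a connection between the simplex method and mean payoff games. Allamigeon, Benchimol, Gaubert and Joswig~\cite{ABGJ14} showed that complexity bounds for combinatorial pivoting rules carry over to arbitrary tropical linear programs, and hence to games. We derive their theorem from Cramer's rule, weak duality and the Hungarian method.

The search for a polynomial algorithm for mean payoff games goes back to~\cite{GKK}, and the translation of these games into tropical inequalities is in~\cite{AGG}. The subject changed in 2026. As reported in~\cite{BDM,Comin}, OpenAI gave strongly polynomial algorithms for linear programming and for mean payoff games, and the polynomial Hirsch conjecture was disproved. Granting these results, no pivoting rule is polynomial, and the conclusion about games holds unconditionally. We use none of them. We prove the reduction itself, which is meaningful whatever the running time of the rule.

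The obstacle to such a reduction is that the rule is only guaranteed to work on real programs which are generic, bounded, contained in the open orthant, and supplied with a starting vertex. A tropical program may be degenerate, unbounded or infeasible, and its solutions may have coordinates equal to $-\infty$. The proof in~\cite{ABGJ14} bounds the extreme points of tropical polyhedra, extends the semiring twice, and builds a tropical Phase~I. It then invokes the correspondence between tropical and classical simplex paths from~\cite{ABGJ15}, over a field of Hahn series. To return to the reals, it encodes runs of the simplex method as first-order sentences and applies Tarski's principle.

We avoid these steps by pivoting on the \emph{dual} of a real lift. Tropical costs lift to nonnegative costs, so the origin is dual feasible and there is no Phase~I. To make the dual bounded and to push it into the open orthant, we use a large parameter which occurs in the right-hand side only. The primal solution consists of the multipliers of the final basis, and these do not depend on the right-hand side. So this perturbation never has to be undone. We also multiply the entries by the constants $2^{2^1},2^{2^2},\dots$, in a suitable order. This one device makes the program generic and lets every tropical feasible point lift to a feasible point. The main results are Theorem~\ref{th:main} and Corollary~\ref{cor:main}, which are those of \cite[Section~4]{ABGJ14}.

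Most ingredients are known, and our contribution is the dual construction that combines them. From~\cite{ABGJ14} we keep the computation of signs of minors by lexicographic optimal assignment, and the idea of lower bounds much smaller than the perturbation of the constant terms. Lifts with enlarged positive coefficients appear in~\cite{ABGJ15}. Pivoting by trying every entering index appears in~\cite{ABG}, and Benchimol's thesis~\cite{Benchimol} develops the tropical simplex method in terms of signs. Schewe~\cite{Schewe} reduced games to real linear programs with very large coefficients. That optimal assignments give the signs of the minors of a real matrix goes back to Sturmfels and Zelevinsky~\cite{SZ}; see also~\cite{CLY}. Breaking ties with exponents $2^r$ is familiar from simulation of simplicity~\cite{EM}. Starting from the dual when costs are nonnegative, and adding a large bounding constraint, are textbook devices. A different combinatorial approach to tropical linear programming is due to Loho~\cite{Loho}.

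\section{Preliminaries}

\subsection{Tropical linear programs}

Let $\T=\R\cup\{-\infty\}$, with the operations $\oplus=\max$ and $\odot=+$ extended to matrices as usual. A \emph{tropical linear program} asks to minimize $c^\top\odot\xi$ over
\[
\cP=\{\xi\in\T^n \mid A^+\odot\xi\oplus b^+\ \geq\ A^-\odot\xi\oplus b^-\},
\]
where $A^\pm\in\T^{m\times n}$, $b^\pm\in\T^m$, $c\in\T^n$ and $m,n\geq1$. To \emph{solve} it is to return an optimal point or to report that $\cP$ is empty. The set $\cP$ does not change if we replace $A^-_{ij}$ by $-\infty$ when $A^+_{ij}\geq A^-_{ij}$, and $A^+_{ij}$ by $-\infty$ otherwise. So we assume that $A^+_{ij}$ and $A^-_{ij}$ are never both finite, and likewise for $b^+_i$ and $b^-_i$.

An algorithm is \emph{strongly polynomial} if its number of arithmetic operations and comparisons is polynomial in the dimensions of the input, and if it uses polynomial space on rational input.

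We set $t^{-\infty}=0$ and $\log_t0=-\infty$. For a nonnegative function $f$ of a real variable $t$, we write $\val f=\lim_{t\to\infty}\log_tf(t)$ when this limit exists in $\T$. The map $\val$ preserves weak inequalities, sends positive constants to $0$, and satisfies
\begin{equation}\label{eq:val}
\val(f_1+f_2)=\val f_1\oplus\val f_2,\qquad \val(f_1f_2)=\val f_1\odot\val f_2 .
\end{equation}

\subsection{Real linear programs and their minors}

Given $G\in\R^{p\times d}$, $g\in\R^p$ and $h\in\R^d$, we consider the program
\[
\LP(M):\quad\text{minimize } h^\top y\ \text{ subject to }\ Gy+g\geq0,\ y\geq0,
\qquad\text{where } M=\begin{pmatrix}G&g\\ h^\top&0\end{pmatrix}.
\]
As in~\cite{ABGJ14}, it is \emph{non-degenerate} if two conditions hold:
\begin{itemize}
\item its feasible set is bounded and lies in the open orthant $y>0$;
\item $M$ is \emph{generic}, meaning that a minor vanishes only if every term of its Leibniz expansion vanishes.
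\end{itemize}
A \emph{basis} is a set $I$ of $d$ rows of $G$ such that $G_I$ is invertible and $y^I=-G_I^{-1}g_I$ is feasible. It is \emph{optimal} if $y^I$ is. Its vector of \emph{multipliers} $\mu^I\in\R^p$ is the solution of $G^\top\mu=h$ that vanishes outside $I$. We use three standard facts; see~\cite{Schrijver} for background.

\begin{itemize}
\item[(F1)] \emph{Cramer's rule.} Each coordinate of $y^I$, each slack $G_ly^I+g_l$ with $l\notin I$, and each multiplier $\mu^I_i$ with $i\in I$ equals a minor of $M$ divided by $\det G_I$, up to a sign determined by the indices. For the slack, this minor has rows $I\cup\{l\}$ and all columns. For the multiplier, it has rows $(I\setminus\{i\})\cup\{p+1\}$ and all columns but the last.

\item[(F2)] \emph{Pivoting.} Suppose that $\LP(M)$ is non-degenerate and that $g$ has no zero entry. The minor giving the slack of $l\notin I$ has a nonzero term, namely $g_l$ times a nonzero term of $\det G_I$. So the slack is nonzero, and exactly $d$ constraints are tight at each vertex. Consequently, for each $i\in I$ exactly one other basis contains $I\setminus\{i\}$, and $I$ is optimal if and only if $\mu^I\geq0$.

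\item[(F3)] \emph{Weak duality.} If $I$ is a basis, $\mu\geq0$ and $G^\top\mu=h$, then $g^\top\mu^I\leq g^\top\mu$. Indeed,
\[
(\mu-\mu^I)^\top g=(\mu-\mu^I)^\top(Gy^I+g)=\mu^\top(Gy^I+g)\geq0 .
\]
\end{itemize}

\subsection{Optimal assignments}\label{sec:assignment}

Take an $N\times N$ array of real weights in which some positions are forbidden. The Hungarian method finds a permutation of maximum total weight avoiding these positions, or reports that there is none, with $O(N^3)$ additions, subtractions and comparisons \cite[Chapter~4]{BDAM}. The same holds when the weights are triples $(q,a,w)$, added coordinatewise and ordered lexicographically. Indeed, the run on triples coincides with the run on the real weights $qK^2+aK+w$ for all large $K$.

\section{A real dual for tropical linear programs}\label{sec:dual}

\subsection{The construction}

Fix a tropical linear program, and let $t,u>1$ be real parameters. Powers of $t$ are taken entrywise, $\mathbf 1$ is the all-ones vector of $\R^m$, and $\delta\in\{0,1\}^n$ has $\delta_j=1$ exactly when $c_j=-\infty$. Every nonzero entry of the matrix
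\[
\begin{pmatrix}
-(t^{A^+}-t^{A^-})^\top & t^c+u^{-1}\delta\\
\mathrm{Id}_m & -u^{-2}\mathbf 1\\
-\mathbf 1^\top & u\\
(t^{b^+}-t^{b^-})^\top & 0
\end{pmatrix}
\]
is a monomial $\pm t^au^q$. Number the nonzero entries $1,2,3,\dots$ so that \emph{those coming from $A^+$ and $b^+$ are last}, and multiply entry number $r$ by $2^{2^r}$. We write the result as
\begin{equation}\label{eq:M}
M(t,u)=
\begin{pmatrix}
-\bA^\top & \bc+u^{-1}z\\
D & -u^{-2}\ell\\
-e^\top & \gamma u\\
\bb^\top & 0
\end{pmatrix}
=\begin{pmatrix}G&g\\ h^\top&0\end{pmatrix}.
\end{equation}
Here $\bA$, $\bb$ and $\bc$ depend on $t$ only, and $z,D,\ell,e,\gamma$ are constant. The matrix $D$ is diagonal with positive diagonal, and $\ell$, $e$, $\gamma$ are positive. Note that $u$ occurs only in $g$, and that $g$ has no zero entry.

The program $\LP(M(t,u))$ has $d=m$ variables and $p=m+n+1$ constraints. Split a vector $\mu\in\R^p$ as $(x,\lambda,s)\in\R^n\times\R^m\times\R$. The equation $G^\top\mu=h$ then reads
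\begin{equation}\label{eq:mult}
\bA x+\bb+se=D\lambda .
\end{equation}
So its nonnegative solutions with $s=0$ correspond to the points $x\geq0$ with $\bA x+\bb\geq0$, which form a real lift of $\cP$.

\subsection{Non-degeneracy and the initial basis}

The algorithm never computes $t$, $u$ or the entries of $M(t,u)$. It stores an entry $\pm2^wt^au^q$ as a sign and the \emph{weight} $(q,a,w)$. A nonzero term in the expansion of a minor has the same form, and its weight is the sum of the weights of its factors.

\begin{lemma}\label{lem:minors}
Let $W$ be a square submatrix of $M(t,u)$ whose determinant has a nonzero term. Then a unique nonzero term has the lexicographically largest weight $(q,a,w)$. If $t$ is large enough, and $u$ is large enough in terms of $t$, then $\det W$ is nonzero and has the sign of that term. If $W$ avoids the last column, then $\val|\det W|=a$.
\end{lemma}

\begin{proof}
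The third coordinate of the weight of a term is the sum of $2^r$ over the numbers $r$ of its factors. It therefore differs from term to term, which gives uniqueness. Add up the terms whose weight begins with $(q,a)$, obtaining $Ct^au^q$. The number $2^w$ exceeds any sum of distinct smaller powers of two, so $C$ is nonzero and has the sign of the term of largest weight. No power of $u$ above $u^q$ occurs in $\det W$, and the coefficient of $u^q$ is $Ct^a$ plus multiples of lower powers of $t$. The remaining claims follow.
\end{proof}

There are finitely many submatrices. Hence there are $t_0>1$ and $u_0(t)$ such that all minors have the signs given by the lemma whenever $t\geq t_0$ and $u\geq u_0(t)$. We call such pairs $(t,u)$ \emph{large}.

\begin{lemma}\label{lem:start}
For large $(t,u)$, the program $\LP(M(t,u))$ is non-degenerate, and its bases and optimal bases do not depend on $(t,u)$. The rows of $D$ form a basis $I_1$.
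\end{lemma}

\begin{proof}
The constraints $Dy\geq u^{-2}\ell$ and $e^\top y\leq\gamma u$ confine $y$ to a bounded part of the open orthant, and $M(t,u)$ is generic by Lemma~\ref{lem:minors}. By (F1) and (F2), the signs of the minors determine the bases and the optimal bases.

Now fix $t\geq t_0$ and let $u\to\infty$. The rows of $D$ are tight at $y=u^{-2}D^{-1}\ell$, where $Gy=O(u^{-2})$. In every other row, the entry of $g$ is at least a positive constant times $u^{-1}$. So this point is feasible.
\end{proof}

\subsection{Recovering the tropical solution}

Let $I$ be an optimal basis for large $(t,u)$, and write $\mu^I=(x,\lambda,s)\geq0$. This vector is determined by $I$, $G$ and $h$, so \emph{it is a function of $t$ alone}. By (F1) and Lemma~\ref{lem:minors}, each of its coordinates is either zero for all $t\geq t_0$ or positive for all $t\geq t_0$. In the second case its $\val$ is the difference of the exponents $a$ of two minors. In particular, $\xi=\val x$ exists in $\T^n$.

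\begin{proposition}\label{prop:recover}
The set $\cP$ is nonempty if and only if $s=0$. In that case, $\xi$ minimizes the tropical objective function over $\cP$.
\end{proposition}

\begin{proof}
Suppose that $s=0$. Then $\bA x+\bb\geq0$ by~\eqref{eq:mult}. Move the negative terms of each row to the right-hand side and apply~\eqref{eq:val}. This gives $\xi\in\cP$.

Conversely, let $\eta$ be any point of $\cP$. Fix $t\geq t_0$ and put $x'=t^\eta$. We claim that $\bA x'+\bb\geq0$. Each row of this vector is a sum of terms $\pm2^{2^r}t^a$, and we may suppose that the row has a negative term. Since $\eta\in\cP$, the largest exponent $a$ in the row is attained by a positive term. By our numbering, the coefficients of the negative terms are distinct powers of two, all smaller than the coefficient of this positive term. So this term alone outweighs all the negative ones, and the claim holds.

Thus $\mu'=(x',\,D^{-1}(\bA x'+\bb),\,0)$ is a nonnegative solution of~\eqref{eq:mult}. By (F3), we have $g^\top\mu^I\leq g^\top\mu'$ for all $u\geq u_0(t)$. Neither $\mu^I$ nor $\mu'$ depends on $u$, so this says
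\[
\bc^\top x+\gamma us\ \leq\ \bc^\top x'+O(u^{-1})\qquad\text{as } u\to\infty .
\]
Since $s\geq0$, we conclude that $s=0$ and $\bc^\top x\leq\bc^\top x'$. This holds for every $t\geq t_0$, and applying $\val$ gives $c^\top\odot\xi\leq c^\top\odot\eta$.
\end{proof}

\begin{example}
Minimize $\xi$ subject to $\xi\geq3$ and $\theta\geq\xi$. Here $\bA=(\alpha_1,-\alpha_2)^\top$ and $\bb=(-\beta_1t^3,\beta_2t^\theta)^\top$, where the constants $\alpha_1,\beta_2$ are larger than $\alpha_2,\beta_1$. The basis $\{1,3\}$ has $s=\lambda_1=0$ and $x=\beta_1t^3/\alpha_1$, and $\lambda_2$ has the sign of $\alpha_1\beta_2t^\theta-\alpha_2\beta_1t^3$. So it is optimal for $\theta\geq3$, including the degenerate case $\theta=3$, and it gives $\xi=3$. For $\theta<3$ the optimal basis is $\{1,4\}$, and $s>0$.
\end{example}

\section{From combinatorial pivoting rules to mean payoff games}

Let $\Omega$ be the oracle which receives sets of rows and columns of equal size and returns the sign of the corresponding minor of $M$. Section~\ref{sec:dual} applies to any algorithm that sees its input through $\Omega$ only.

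\begin{proposition}\label{prop:transfer}
Let $\mathcal A$ be an algorithm which, given $d$, $p$, an initial basis and access to $\Omega$, finds an optimal basis of every non-degenerate real program in which $g$ has no zero entry. Then any tropical linear program with $m$ inequalities and $n$ variables is solved by one run of $\mathcal A$ with $d=m$ and $p=m+n+1$. Each call to $\Omega$ costs $O(m^3)$ operations, and $O(nm^3)$ further operations are needed. On rational input, the computations outside $\mathcal A$ use polynomial space.
\end{proposition}

\begin{proof}
Write down the signs and weights of the entries of~\eqref{eq:M}, obtaining the integers $2^r$ by doubling. Run $\mathcal A$ from the basis $I_1$. Answer each call to $\Omega$ by an optimal assignment on the weights of the submatrix, with the zero entries forbidden: return the sign of the term of largest weight, or $0$ if there is no nonzero term.

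By Lemmas~\ref{lem:minors} and~\ref{lem:start}, this is exactly the run of $\mathcal A$ on the non-degenerate real program $\LP(M(t,u))$, for any large $(t,u)$. So it ends with an optimal basis. By (F1) and Lemma~\ref{lem:minors}, at most $n+2$ more assignments decide whether $s=0$ and give $\xi$. Proposition~\ref{prop:recover} then provides the answer.

The operation counts follow from Section~\ref{sec:assignment}. The integers $2^r$ have $O(m(m+n))$ bits. Each assignment starts from the stored weights and makes polynomially many additions and subtractions. It therefore produces only integer combinations of these weights with coefficients of polynomial bit length, which gives the space bound.
\end{proof}

We now recall the setting of~\cite{ABGJ14}. A \emph{combinatorial pivoting strategy} is a family $\phi=(\phi_k)_k$ of functions. The function $\phi_k$ receives the bases $I_1,\dots,I_k$ visited so far, may call $\Omega$, and returns the index that leaves $I_k$. The simplex algorithm moves to the other basis containing the remaining indices, and it stops at an optimal basis.

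\begin{theorem}[Allamigeon, Benchimol, Gaubert and Joswig]\label{th:main}
Let $\phi$ be a combinatorial pivoting strategy. Assume that each $\phi_k$ is computed by arithmetic operations and calls to $\Omega$, and that their number and the space used are polynomial in $k$ and the dimensions of the program. If the simplex algorithm with strategy $\phi$ is strongly polynomial on non-degenerate real linear programs, then there is a strongly polynomial algorithm that solves every tropical linear program over $\T$.
\end{theorem}

\begin{proof}
On the programs considered in Proposition~\ref{prop:transfer}, a simplex step needs nothing but $\Omega$. By (F2), we test optimality from the signs of the multipliers. If the test fails, we call $\phi_k$ and find the next basis by trying each of the $p-d$ possible entering rows. By (F1), the test and the trials take polynomially many calls to $\Omega$. So the simplex algorithm with strategy $\phi$ can serve as $\mathcal A$.

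Each pivot of the real simplex algorithm costs at least one operation. The hypothesis therefore bounds the number of pivots by a polynomial in $d=m$ and $p=m+n+1$. The assumption on the $\phi_k$ then bounds the operations, oracle calls and space of the whole run by a polynomial in $m$ and $n$. Proposition~\ref{prop:transfer} completes the proof.
\end{proof}

A \emph{mean payoff game} is given by matrices $U,V\in\T^{m\times n}$, with a finite entry in each column of $U$ and in each row of $V$. From state $j$, player Min picks $i$ with $U_{ij}$ finite. Player Max then picks the next state $j'$ with $V_{ij'}$ finite, and earns $V_{ij'}-U_{ij}$. A state is \emph{winning} if Max, starting there, can force the limit inferior of the average earnings to be nonnegative. To solve the game is to find its winning states.

\begin{corollary}\label{cor:main}
Under the hypotheses of Theorem~\ref{th:main}, there is a strongly polynomial algorithm that solves mean payoff games.
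\end{corollary}

\begin{proof}
By a theorem of Akian, Gaubert and Guterman \cite[Theorem~3.2]{AGG}, state $j$ is winning if and only if $U\odot\xi\leq V\odot\xi$ has a solution $\xi\in\T^n$ with $\xi_j$ finite. Adding a constant to all coordinates, we may require $\xi_j\geq0$. This is the feasibility of a tropical linear program, so we apply Theorem~\ref{th:main} once for each $j$.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:transfer} does not require $\mathcal A$ to follow edges, or to be deterministic, since all oracle answers come from one fixed real program. It transfers any bound on the running time of such an algorithm, with polynomial overhead. Lower bounds on the diameter of polytopes therefore do not make it vacuous.

The short proof gives up two features of the original that the theorem does not need. It does not describe a path in the tropical polyhedron, and its pivots are more expensive than the $O(n(m+n))$ tropical operations achieved in~\cite{ABGJ15}. Successive bases differ in one row, so it may be possible to recover much of this loss by updating the assignments from one pivot to the next.

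\begin{thebibliography}{99}

\bibitem{AGG} M.~Akian, S.~Gaubert, and A.~Guterman, \emph{Tropical polyhedra are equivalent to mean payoff games}, Internat. J. Algebra Comput., 22 (2012), 1250001. arXiv:0912.2462.

\bibitem{ABG} X.~Allamigeon, P.~Benchimol, and S.~Gaubert, \emph{The tropical shadow-vertex algorithm solves mean payoff games in polynomial time on average}, in Proc. ICALP 2014, Part~I, pp.~89--100. arXiv:1406.5433.

\bibitem{ABGJ14} X.~Allamigeon, P.~Benchimol, S.~Gaubert, and M.~Joswig, \emph{Combinatorial simplex algorithms can solve mean payoff games}, SIAM J. Optim., 24 (2014), pp.~2096--2117. arXiv:1309.5925.

\bibitem{ABGJ15} X.~Allamigeon, P.~Benchimol, S.~Gaubert, and M.~Joswig, \emph{Tropicalizing the simplex algorithm}, SIAM J. Discrete Math., 29 (2015), pp.~751--795. arXiv:1308.0454.

\bibitem{BDM} J.~Balig\'acs, Y.~Disser, and N.~Mosis, \emph{Finding the sink of an acyclic unique sink orientation takes superpolynomial time}, arXiv:2612.37748, 2026.

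\bibitem{Benchimol} P.~Benchimol, \emph{Tropical aspects of linear programming}, PhD thesis, \'Ecole Polytechnique, 2014.

\bibitem{BDAM} R.~Burkard, M.~Dell'Amico, and S.~Martello, \emph{Assignment Problems}, SIAM, 2009.

\bibitem{CLY} M.~Celaya, G.~Loho, and C.~H.~Yuen, \emph{Oriented matroids from triangulations of products of simplices}, arXiv:2005.01787, 2020.

\bibitem{Comin} C.~Comin, \emph{Explicit strongly polynomial bounds for mean-payoff and parity games}, arXiv:2612.09645, 2026.

\bibitem{EM} H.~Edelsbrunner and E.~P.~M\"ucke, \emph{Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms}, ACM Trans. Graph., 9 (1990), pp.~66--104.

\bibitem{GKK} V.~A.~Gurvich, A.~V.~Karzanov, and L.~G.~Khachiyan, \emph{Cyclic games and an algorithm to find minimax cycle means in directed graphs}, USSR Comput. Math. Math. Phys., 28 (1988), pp.~85--91.

\bibitem{Loho} G.~Loho, \emph{Abstract tropical linear programming}, Electron. J. Combin., 27 (2020), P2.51.

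\bibitem{Schewe} S.~Schewe, \emph{From parity and payoff games to linear programming}, in Proc. MFCS 2009, pp.~675--686.

\bibitem{Schrijver} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{SZ} B.~Sturmfels and A.~Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math., 98 (1993), pp.~65--112.

\end{thebibliography}

\end{document}
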